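\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Rbb{\mathbb{R}}
\def\Zbb{\mathbb{Z}}
\def\Wcal{\mathcal{W}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wide}{wide}

\begin{document}

\title[Sperner properties of Grid-associahedra]{Symmetric Boolean decompositions of the shard intersection orders of Grid-associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Grid-Catalan combinatorics of Garver and McConville, the part of the noncrossing partition lattice is played by the shard intersection order of a Grid-associahedron fan. We prove that, for every shape, this lattice is a disjoint union of symmetrically placed Boolean lattices. In particular, it has a symmetric chain decomposition and is strongly Sperner. The Boolean lattices are explicit and are indexed by integer flows. The construction needs no planarity, and the decomposition theorems of Simion and Ullman for noncrossing partitions and of Petersen for permutations are two special cases. We also decompose the lattice of wide subcategories of every $\tau$-tilting finite algebra with three simple modules.
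\end{abstract}

\maketitle

\section{Introduction}

A \emph{shape} is a finite induced subgraph $\lambda$ of $\Zbb^2$, with edges directed to the South and to the East. Suppose that $\lambda$ has $n$ interior vertices. The nonkissing complex of Petersen, Pylyavskyy, and Speyer \cite{PPS}, studied further in \cite{SSW,McC}, triangulates the flow polytope of $\lambda$. Garver and McConville \cite{GM} realized the reduced nonkissing complex by a complete fan in $\Rbb^n$ and grouped its walls into convex cones called \emph{shards}. They proved that the intersections of shards form a graded lattice $\Psi(\lambda)$ whose rank numbers are the $h$-vector of the complex. For a $2\times(n+1)$ rectangle, $\Psi(\lambda)$ is the lattice of noncrossing partitions of $n+1$ points. For an arbitrary rectangle, its elements are equinumerous with standard Young tableaux.

The rank numbers of $\Psi(\lambda)$ are symmetric and unimodal, because the fan is polytopal \cite{PPP}. This argument says nothing about the partial order. For noncrossing partitions, the order itself accounts for both properties: Simion and Ullman \cite{SU} partitioned that lattice into Boolean lattices centered on the middle rank. Hersh \cite{Her} named such partitions \emph{symmetric Boolean decompositions} and found one in type $B$. M\"uhle \cite{Muh} treated the groups $G(d,d,n)$, and completed by computer the proof that the noncrossing partition lattices of all well-generated reflection groups are strongly Sperner. The closest earlier result is due to Petersen \cite{Pet}, who used the valley-hopping action of Foata and Strehl \cite{FS} to decompose Reading's shard intersection order \cite{Rea} on the symmetric group.

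We show that this part of Coxeter-Catalan combinatorics holds for every shape. We work more generally with \emph{networks}: acyclic graphs that look like $\Zbb^2$ at each interior vertex but need not be planar. Let $\Fl(G)$ be the set of nonnegative integer flows on the edges between interior vertices of a network $G$ whose net outflow at every interior vertex is $1$, $0$, or $-1$. For $f\in\Fl(G)$, let $k(f)$ be the number of vertices of net outflow $1$, and let $V_0(f)$ be the set of the $n-2k(f)$ interior vertices of net outflow $0$.

\begin{theorem}\label{thm_main}
Let $G$ be a shape or, more generally, a network. To each $f\in\Fl(G)$ one can assign a shard intersection $Z(f)$ and shards $\Sigma_{f,v}$, $v\in V_0(f)$, so that the map
\[
(f,A)\longmapsto Z(f,A)=Z(f)\cap\bigcap_{v\in A}\Sigma_{f,v},
\qquad f\in\Fl(G),\quad A\subseteq V_0(f),
\]
is a bijection onto $\Psi(G)$, and $\codim Z(f,A)=k(f)+|A|$. The sets $\{Z(f,A):A\subseteq V_0(f)\}$ form a symmetric Boolean decomposition of $\Psi(G)$.
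\end{theorem}

\begin{corollary}\label{cor_sperner}
For every shape $\lambda$, the lattice $\Psi(\lambda)$ has a symmetric chain decomposition and is strongly Sperner. The same holds for every network.
\end{corollary}

A single row of vertices gives the theorem of Simion and Ullman, and a path with doubled edges gives the decomposition of the symmetric group. Our starting point is the encoding of sets of segments by balanced edge-weightings, which was introduced in \cite[Section 3.4]{GM} to compare nonfriendly sets with tableaux. These weightings have an evident Boolean structure, but it is incompatible with the order on $\Psi(\lambda)$; see Remark~\ref{rem_naive}. The new step is to complete each set of segments by vertical paths running out of the network. The completed systems are in bijection with the original ones, and they fall into Boolean classes under the operation of cutting paths.

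It is natural to ask for the strong Sperner property in the still larger setting of wide subcategories of $\tau$-tilting finite algebras. We prove this only for algebras with three simple modules, and leave the general case open.

The paper is organized as follows. Section~\ref{sec_boolean} recalls Boolean decompositions. In Section~\ref{sec_shards}, we define networks and parametrize their shard intersections directly from the defining inequalities. Theorem~\ref{thm_main} is proved in Section~\ref{sec_decomp}. Section~\ref{sec_enum} gives the enumerative consequences, and Section~\ref{sec_wide} concerns wide subcategories.

\section{Boolean decompositions}\label{sec_boolean}

Let $P$ be a finite poset with a strictly increasing function $\rk:P\to\{0,\ldots,n\}$. The fibers of $\rk$ are antichains, called the \emph{levels} of $P$. A subposet is \emph{symmetric Boolean} if, for some $k$, it is isomorphic to the lattice of subsets of an $(n-2k)$-set in such a way that $j$-subsets correspond to elements of rank $k+j$. A chain is \emph{symmetric} if the ranks of its elements are $k,k+1,\ldots,n-k$ for some $k$. A partition of $P$ into subposets of the first or second kind is a \emph{symmetric Boolean decomposition} or a \emph{symmetric chain decomposition}, respectively. We call $P$ \emph{strongly Sperner} if, for each $r$, no union of $r$ antichains is larger than the union of the $r$ largest levels.

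The following implications are standard; see \cite{Eng}.

\begin{lemma}\label{lem_standard}
A poset with a symmetric Boolean decomposition has a symmetric chain decomposition and is strongly Sperner.
\end{lemma}

\begin{proof}
Boolean lattices have symmetric chain decompositions, and these combine to give one of $P$. A union of $r$ antichains meets a chain $C$ in at most $\min(r,|C|)$ elements. The union of $r$ middle levels attains this bound for all symmetric chains at once.
\end{proof}

\section{Shard intersections of networks}\label{sec_shards}

For shapes, the parametrization in this section is essentially that of \cite{GM}. We give a direct proof that applies to all networks and provides the routing rule needed later. We write $[\mathcal P]$ for $1$ or $0$ according as the statement $\mathcal P$ is true or false.

\subsection{Networks and shards}

A \emph{network} is a finite acyclic directed graph $G$, with parallel edges allowed, whose edges are labeled \emph{horizontal} or \emph{vertical} and whose vertices are of two kinds:
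\begin{itemize}
\item an \emph{interior} vertex $v$ has exactly four edges, namely incoming edges $W_v,N_v$ and outgoing edges $E_v,S_v$, where $W_v,E_v$ are horizontal and $N_v,S_v$ are vertical;
\item a \emph{boundary} vertex has one edge, which joins it to an interior vertex.
\end{itemize}
An edge leaving a boundary vertex is an \emph{entry}, and an edge entering one is an \emph{exit}. Let $V$ be the set of interior vertices and $n=|V|$. All inductions on $V$ follow a fixed linear order in which edges point forward.

A shape determines a network: keep the edges incident to vertices of degree four, and give each edge its own copy of any endpoint of smaller degree. Networks are a form of the amply framed graphs of \cite{vB}.

A \emph{segment} is a directed path, possibly a single vertex, all of whose vertices are interior. The edges are part of the data. We write $s=s_1\circ s_2$ if deleting one edge of $s$ leaves the initial part $s_1$ and the terminal part $s_2$, and we then call $s_1$ a \emph{proper prefix} of $s$. According as the deleted edge is horizontal or vertical, $s$ leaves $s_1$ to the East or to the South.

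For $x\in\Rbb^V$, put $\alpha_s(x)=\sum_{v\in s}x_v$. The \emph{shard} $\Sigma(s)$ is the cone defined by $\alpha_s(x)=0$ and, for all proper prefixes $t$ of $s$,
\begin{equation}\label{eq_shard}
\begin{aligned}
\alpha_t(x)&\geq 0\quad\text{if $s$ leaves $t$ to the East},\\
\alpha_t(x)&\leq 0\quad\text{if $s$ leaves $t$ to the South}.
\end{aligned}
\end{equation}
For shapes, these are the shards of \cite[Section 5.4]{GM}. The description there has an inequality for every SW-subsegment and NE-subsegment, but each of those follows from ours on writing the subsegment as a difference of two prefixes. Comparing the defining conditions gives
\begin{equation}\label{eq_concat}
\Sigma(s_1)\cap\Sigma(s_2)=\{x\in\Sigma(s):\alpha_{s_1}(x)=0\}
\qquad\text{if }s=s_1\circ s_2.
\end{equation}

For a set $X$ of segments, let $\Sigma(X)=\bigcap_{s\in X}\Sigma(s)$, with $\Sigma(\emptyset)=\Rbb^V$. The \emph{shard intersection order} $\Psi(G)$ is the set of all cones $\Sigma(X)$ under reverse inclusion. We use codimension as its rank function.

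\begin{example}\label{ex_classical}
The network of a $2\times(n+1)$ rectangle is a row of $n$ interior vertices, and $\Psi(G)$ is the noncrossing partition lattice \cite{GM}.

Now take $V=\{1,\ldots,n\}$, with both a horizontal and a vertical edge from $i$ to $i+1$ for each $i<n$. Put $x_i=y_{i+1}-y_i$. A shard is given by an equation $y_i=y_j$ together with a choice of $y_l\geq y_i$ or $y_l\leq y_i$ for each $i<l<j$. Hence $\Psi(G)$ is the shard intersection order of the symmetric group on $n+1$ letters \cite{Rea,Pet}.
\end{example}

\subsection{Primitive sets}

For $x\in\Rbb^V$, let $\Prim(x)$ be the set of segments $s$ for which $\alpha_s(x)=0$ and all inequalities \eqref{eq_shard} hold strictly. Sets of the form $\Prim(x)$ are called \emph{primitive}.

At most one member of $\Prim(x)$ starts at any given vertex. Indeed, the sign of each partial sum dictates the next step, and the segment ends at the first zero. The same argument applies in reverse, since the sum over a terminal part is the negative of the sum over the complementary prefix. Thus at most one member ends at any given vertex.

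\begin{proposition}\label{prop_primitive}
The map $X\mapsto\Sigma(X)$ is a bijection from primitive sets to $\Psi(G)$, and $\codim\Sigma(X)=|X|$ for primitive $X$. Codimension is strictly increasing on $\Psi(G)$.
\end{proposition}

\begin{proof}
Let $X\subseteq\Prim(x)$. The forms $\alpha_s$, $s\in X$, are linearly independent because the segments have distinct initial vertices. As $x$ satisfies the inequalities strictly, $\Sigma(X)$ contains a neighborhood of $x$ in the common kernel of these forms. Therefore $\codim\Sigma(X)=|X|$.

Fix $Z\in\Psi(G)$. Call $y\in Z$ \emph{generic} if every form $\alpha_t$ that vanishes at $y$ vanishes on $Z$. Generic points are dense in the convex cone $Z$. We claim that $Z=\Sigma(\Prim(y))$ for each generic $y$.

Write $Z=\Sigma(Y)$. Break every $s\in Y$ after each proper prefix $t$ with $\alpha_t(y)=0$. The pieces form a subset $Y'$ of $\Prim(y)$. All the forms $\alpha_t$ used here vanish on $Z$, so \eqref{eq_concat} gives $Z=\Sigma(Y')$, and hence $\codim Z=|Y'|$. On the other hand, the independent forms $\alpha_s$, $s\in\Prim(y)$, all vanish on $Z$. It follows that $Y'=\Prim(y)$. This proves the claim, and with it surjectivity.

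The set $\Prim(y)$ is the same for all generic $y$. To see this, let $y'$ also be generic and let $s\in\Prim(y)$. The claim gives $y'\in\Sigma(s)$. No proper prefix of $s$ has sum zero at $y'$, since the same forms vanish at $y$ and $y'$. Thus $s\in\Prim(y')$.

If $Z=\Sigma(\Prim(x))$, then a generic $y\in Z$ close to $x$ satisfies $\Prim(x)\subseteq\Prim(y)$. Both sets have size $\codim Z$, so they are equal. Hence $Z$ determines $\Prim(x)$, which proves injectivity.

Finally, suppose $Z'\subseteq Z$ are elements of $\Psi(G)$ of equal dimension. A generic point of $Z'$ is generic in $Z$, so the claim gives $Z'=Z$.
\end{proof}

\subsection{Weightings}

A \emph{weighting} is a triple $(\omega,I,J)$, where $I,J\subseteq V$ and $\omega$ assigns a nonnegative integer to each edge, subject to two conditions. First, $\omega$ is zero on entries and on horizontal exits, and is at most $1$ on vertical exits. Second, for all $v\in V$,
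\begin{equation}\label{eq_balance}
\omega(W_v)+[v\in I]+\omega(N_v)=\omega(E_v)+[v\in J]+\omega(S_v).
\end{equation}
A weighting is \emph{closed} if $\omega$ vanishes on all exits. Closed weightings are the balanced weightings of \cite{GM}, with $I$ the starters and $J$ the closers.

The \emph{routing} of a weighting is the family of paths constructed as follows. Each edge $e$ will carry an ordered list of $\omega(e)$ paths, so the lists on entries are empty. Visit the interior vertices in order. The \emph{queue} at $v$ is the concatenation of
\begin{itemize}
\item the list on $W_v$,
\item a new path starting at $v$, if $v\in I$, and
\item the list on $N_v$.
\end{itemize}
The first $\omega(E_v)$ paths of the queue continue along $E_v$. If $v\in J$, the next path \emph{stops} at $v$. The remaining $\omega(S_v)$ paths continue along $S_v$. The outgoing lists inherit their order from the queue.

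Every path either stops or leaves through a vertical exit. Let $X(\omega,I,J)$ be the set of paths that stop. It is a set of $|J|$ segments.

\begin{proposition}\label{prop_weightings}
The map $(\omega,I,J)\mapsto X(\omega,I,J)$ is a bijection from closed weightings to primitive sets.
\end{proposition}

\begin{proof}
In the routing of a closed weighting all paths stop. The weighting is recovered by counting the paths on each edge and recording their endpoints, so the map is injective.

Given $x\in\Rbb^V$, define the \emph{position} of a path at one of its vertices $v$ to be $-\sum_u x_u$, where $u$ runs over the vertices of the path strictly before $v$. The prefix ending at $v$ then has sum equal to $x_v$ minus this position. Consider two statements about a vertex $v$:
\begin{enumerate}
\item[(a)] positions increase strictly along the queue at $v$;
\item[(b)] a path in this queue goes East, stops, or goes South according as its position is less than, equal to, or greater than $x_v$.
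\end{enumerate}
If (a) and (b) hold at all earlier vertices, then (a) holds at $v$. Indeed, following an edge out of $u$ subtracts $x_u$ from every position. The list on $W_v$ therefore has increasing negative positions, a new path has position zero, and the list on $N_v$ has increasing positive positions.

Given a closed weighting, we may thus choose the coordinates $x_v$ successively so that (b) holds. For $v\in J$, take $x_v$ to be the position of the path that stops. For $v\notin J$, the admissible values form a nonempty open interval. Choose one for which $\alpha_s(x)\neq0$ for all segments $s$ ending at $v$. By (b), we have $X(\omega,I,J)\subseteq\Prim(x)$. Members of $\Prim(x)$ end at distinct vertices of $J$, so equality holds. Hence the image of the map consists of primitive sets.

Conversely, fix $x$. Let $\omega(e)$ count the members of $\Prim(x)$ containing $e$, and let $I$ and $J$ be their sets of initial and terminal vertices. Both sides of \eqref{eq_balance} count the members containing $v$, so this is a closed weighting. Suppose its routing agrees with $\Prim(x)$ at all vertices before $v$, and that (a) and (b) hold there. The queue at $v$ then consists of the initial parts of the members of $\Prim(x)$ through $v$, and it satisfies (a). By definition of $\Prim(x)$, these members go East, end, or go South as described in (b). The routing makes the same choices, since it uses the same numbers and the queue is sorted. By induction, $X(\omega,I,J)=\Prim(x)$.
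\end{proof}

\section{The decomposition}\label{sec_decomp}

We first replace closed weightings by weightings with a path at every vertex that starts there or arrives from the North. We then parametrize these by flows.

\subsection{Saturated weightings}

The vertical edges partition $V$ into \emph{columns}. A column is a sequence $v_1,\ldots,v_m$ such that $N_{v_1}$ is an entry, $S_{v_i}=N_{v_{i+1}}$ for $i<m$, and $S_{v_m}$ is an exit.

A vertex $v$ is \emph{bare} in a weighting if $\omega(N_v)=0$ and $v\notin I$. A weighting with no bare vertex is \emph{saturated}. To form the \emph{saturation} of a closed weighting, do the following in each column that has a bare vertex. If $v_i$ is the first bare vertex, add $v_i$ to $I$, and add $1$ to the weights of $S_{v_i},\ldots,S_{v_m}$.

\begin{lemma}\label{lem_saturation}
Saturation is a bijection from closed weightings to saturated weightings. It does not change the set $X(\omega,I,J)$.
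\end{lemma}

\begin{proof}
The operation adds $1$ to both sides of \eqref{eq_balance} at $v_i,\ldots,v_m$ and leaves no bare vertex. The modified columns are exactly those whose exit now has weight $1$. In such a column, $v_i$ is the last vertex whose North edge has weight zero. Hence saturation is injective.

Take any saturated weighting and a column whose exit has weight $1$. Let $v_i$ be the last vertex of the column with $\omega(N_{v_i})=0$; it exists because $N_{v_1}$ is an entry. Then $v_i\in I$, and $S_{v_i},\ldots,S_{v_m}$ have positive weight. Remove $v_i$ from $I$ and lower these weights by $1$. This makes $v_i$ the first bare vertex of the column. Doing so in every such column yields a closed weighting with the given saturation.

It remains to compare the routings. The added path is last in the queue at $v_i$, because the list on $N_{v_i}$ is empty. Since $J$ and the horizontal weights are unchanged, this path goes South and all other paths behave as before. The added path is again last in the queue at $v_{i+1}$, and so on down the column. It therefore leaves through the exit without affecting any other path.
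\end{proof}

\subsection{Flows}

We regard $f\in\Fl(G)$ as a function on all edges that vanishes on entries and exits. Its net outflow at $v$ is
\[
d_f(v)=f(E_v)+f(S_v)-f(W_v)-f(N_v).
\]
Let $V_+(f)$, $V_0(f)$, and $V_-(f)$ be the sets where $d_f$ equals $1$, $0$, and $-1$. As $\sum_v d_f(v)=0$, we have $|V_+(f)|=|V_-(f)|=k(f)$.

Given $A\subseteq V_0(f)$, put
\[
O=V_+(f)\cup A,\qquad J=V_-(f)\cup A.
\]
Let $I$ consist of the first vertex of each column together with the interior heads of the edges $S_v$, $v\in O$. Define $\omega$ to be zero on entries, and set
\begin{equation}\label{eq_omega}
\omega(E_v)=f(E_v),\qquad \omega(S_v)=f(S_v)+1-[v\in O].
\end{equation}
Write $\mathbf w(f,A)=(\omega,I,J)$.

\begin{lemma}\label{lem_flows}
The map $(f,A)\mapsto\mathbf w(f,A)$ is a bijection onto the set of saturated weightings.
\end{lemma}

\begin{proof}
The definitions give
\begin{equation}\label{eq_north}
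\omega(N_v)+[v\in I]=f(N_v)+1
\end{equation}
for all $v\in V$, so no vertex is bare. By \eqref{eq_omega} and \eqref{eq_north}, condition \eqref{eq_balance} is equivalent to
\begin{equation}\label{eq_net}
d_f(v)=[v\in O]-[v\in J],
\end{equation}
which holds by construction. Nonnegativity and the conditions on exits follow from \eqref{eq_omega}.

Conversely, let $(\omega,I,J)$ be saturated. Set $f=\omega$ on horizontal edges and $f=0$ on vertical exits, and define $f$ on the other vertical edges by \eqref{eq_north}. Saturation implies that $f$ is nonnegative and vanishes on vertical entries. Let $O$ be the set of $v$ such that either the head of $S_v$ lies in $I$, or $S_v$ is an exit of weight zero. Then \eqref{eq_omega} holds, and hence so does \eqref{eq_net}. Thus $f\in\Fl(G)$ and $(\omega,I,J)=\mathbf w(f,O\cap J)$. All of these choices were forced, so the preimage is unique.
\end{proof}

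\subsection{Cutting paths}

Fix $f\in\Fl(G)$ and consider the routing of $\mathbf w(f,\emptyset)$. Let $X_f$ be its set of $k(f)$ stopped paths. For $v\in V_0(f)$, the edge $S_v$ carries $f(S_v)+1\geq1$ paths. Let $p_v$ be the first of them, and let $s_v$ be the part of $p_v$ from its initial vertex to $v$. The cones in Theorem~\ref{thm_main} are
\[
Z(f)=\Sigma(X_f),\qquad \Sigma_{f,v}=\Sigma(s_v).
\]

\begin{lemma}\label{lem_cut}
The routing of $\mathbf w(f,A)$ is obtained from that of $\mathbf w(f,\emptyset)$ by deleting the edge $S_v$ from $p_v$ for each $v\in A$, and discarding isolated boundary vertices. Moreover,
\[
\Sigma\bigl(X(\mathbf w(f,A))\bigr)=Z(f)\cap\bigcap_{v\in A}\Sigma(s_v).
\]
\end{lemma}

\begin{proof}
Add the elements of $A$ one at a time. Adding $v$ puts $v$ into $J$ and lowers $\omega(S_v)$ by $1$. If the head $v'$ of $S_v$ is interior, it also puts $v'$ into $I$. Nothing else changes.

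The path that was first on $S_v$ now stops at $v$. If $v'$ is interior, the new path at $v'$ is placed between the lists on $W_{v'}$ and $N_{v'}$. This is exactly the place vacated by the stopped path, so the new path follows the remainder of its route. All other paths keep their places in all queues. The first assertion follows by induction.

Now let $p$ be a path in the routing of $\mathbf w(f,\emptyset)$, and let $t_1,\ldots,t_r$ be, in order, those of its pieces that stop. The segments $t_1\circ\cdots\circ t_i$, $1\leq i\leq r$, are the segments $s_v$ with $v\in A$ and $p_v=p$, together with $p$ itself if $p\in X_f$. Repeated use of \eqref{eq_concat} gives
\[
\bigcap_{i=1}^r\Sigma(t_i)=\bigcap_{i=1}^r\Sigma(t_1\circ\cdots\circ t_i).
\]
Intersecting over all $p$ proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemmas~\ref{lem_flows} and~\ref{lem_saturation} and Proposition~\ref{prop_weightings}, the map $(f,A)\mapsto X(\mathbf w(f,A))$ is a bijection onto the primitive sets. The image of $(f,A)$ has $|J|=k(f)+|A|$ members. Proposition~\ref{prop_primitive} and Lemma~\ref{lem_cut} now show that $(f,A)\mapsto Z(f,A)$ is a bijection onto $\Psi(G)$, with the stated codimensions.

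For fixed $f$, we have
\[
Z(f,A)\cap Z(f,B)=Z(f,A\cup B).
\]
By injectivity, $Z(f,A)\supseteq Z(f,B)$ if and only if $A\subseteq B$. The cones belonging to $f$ therefore form a Boolean subposet. Its ranks run from $k(f)$ to $k(f)+|V_0(f)|=n-k(f)$, so it is symmetric.
\end{proof}

Corollary~\ref{cor_sperner} follows from Lemma~\ref{lem_standard}.

\begin{example}\label{ex_33}
Let $\lambda$ be the $3\times3$ rectangle. Call its interior vertices $a,b$ in the upper row and $c,d$ in the lower row, from West to East. There are nine flows, which we write as sums of paths.
\[
\begin{array}{c|c|l}
f & X_f & \text{segments }s_v\\ \hline
0 & \emptyset & a,\ b,\ ac,\ bd\\
ab & \{ab\} & c,\ bd\\
cd & \{acd\} & a,\ b\\
ac & \{c\} & b,\ bd\\
bd & \{d\} & a,\ ac\\
abd & \{abd\} & ab,\ c\\
acd & \{cd\} & b,\ ac\\
ab+cd & \{ab,cd\} & \text{none}\\
ac+bd & \{c,d\} & \text{none}
\end{array}
\]
The corresponding Boolean lattices contain $16+6\cdot4+2=42$ elements, with rank numbers $1,10,20,10,1$.
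\end{example}

\section{Enumeration}\label{sec_enum}

Let $K_G(b)$ be the number of nonnegative integer flows on the edges between interior vertices with net outflow vector $b\in\Zbb^V$. This is the Kostant partition function of the graph induced on $V$. Write $\mathbf 1_I$ for the indicator vector of $I\subseteq V$. Counting the Boolean lattices in Theorem~\ref{thm_main} gives the following formula.

\begin{corollary}\label{cor_gamma}
For every network $G$,
\[
\sum_{Z\in\Psi(G)}t^{\codim Z}=\sum_k\gamma_k\,t^k(1+t)^{n-2k},
\qquad
\gamma_k=\sum_{\substack{I\cap J=\emptyset\\ |I|=|J|=k}}K_G(\mathbf 1_I-\mathbf 1_J).
\]
\end{corollary}

For a shape, the left side is the $h$-polynomial of the reduced nonkissing complex. For rectangles, nonnegativity of its $\gamma$-vector is a case of Br\"and\'en's theorem on graded posets \cite{Bra}.

Let $\lambda$ be a reflected skew shape in the sense of \cite{GM}, for instance a rectangle. A \emph{descent} of a standard Young tableau of shape $\lambda$ is an entry $i$ with $i+1$ strictly to its Northwest. Garver and McConville attach a segment to each descent. They show that recording the edge multiplicities, initial vertices, and terminal vertices of these segments is a bijection from tableaux to closed weightings \cite[Sections 3.3 and 3.4]{GM}.

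\begin{corollary}
Let $\lambda$ be a reflected skew shape.
\begin{enumerate}
\item The maximum size of an antichain in $\Psi(\lambda)$ is the number of standard Young tableaux of shape $\lambda$ with $\lfloor n/2\rfloor$ descents.
\item The number $\gamma_k$ counts the tableaux with $k$ descents for which no vertex is both the initial vertex of a descent segment and the terminal vertex of one.
\end{enumerate}
\end{corollary}

\begin{proof}
By Propositions~\ref{prop_primitive} and~\ref{prop_weightings}, tableaux with $k$ descents correspond to elements of rank $k$. Every symmetric chain meets rank $\lfloor n/2\rfloor$, which proves (1). A closed weighting with $I\cap J=\emptyset$ is the same thing as a flow $\omega\in\Fl(\lambda)$, with $I=V_+(\omega)$ and $J=V_-(\omega)$. This proves (2).
\end{proof}

\begin{example}
For the $3\times4$ rectangle, the rank numbers are
\[
1,\ 22,\ 113,\ 190,\ 113,\ 22,\ 1;
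\]
see \cite[Section 6.3]{GM}. Thus $(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=(1,16,34,6)$. The $462$ elements of $\Psi(\lambda)$ are partitioned into $57$ Boolean lattices, and the largest antichain has $190$ elements.
\end{example}

\begin{remark}\label{rem_naive}
The numerical identity in Corollary~\ref{cor_gamma} also follows by grouping closed weightings according to $\omega$, since $I\cap J$ may be any subset of $V_0(\omega)$. That grouping does not respect the order. In Example~\ref{ex_33}, the primitive sets $\{abd\}$ and $\{ab,bd\}$ have the same edge weights and differ only in the marks at $b$. Their cones are incomparable: the second has smaller dimension, but a point with $(x_a,x_b,x_d)=(1,-1,1)$ lies in the second and not in the first.
\end{remark}

\section{Wide subcategories}\label{sec_wide}

The fan of a shape is the $g$-vector fan of a gentle algebra \cite{PPP}. For an arbitrary $\tau$-tilting finite algebra $\Lambda$, the counterpart of $\Psi(\lambda)$ is the lattice $\wide\Lambda$ of wide subcategories of the module category, ranked by the number of simple objects. Our construction does not extend to this setting, as it depends on the columns of a network. In rank three, a different argument is available.

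\begin{proposition}\label{prop_rank3}
If $\Lambda$ is a $\tau$-tilting finite algebra over an algebraically closed field with three simple modules, then $\wide\Lambda$ has a symmetric Boolean decomposition.
\end{proposition}

A \emph{brick} is a module whose endomorphism ring is a division ring. Regard $\theta\in\Rbb^3$ as a linear form on dimension vectors, and let $\Wcal_\theta$ be the category of $\theta$-semistable modules. We use the following standard facts \cite{Asa,BST,DIJ,Jas,Yur}.
\begin{enumerate}
\item[(i)] The $g$-vector fan triangulates the unit sphere. The category $\Wcal_\theta$ is constant on each open cell, and every proper wide subcategory occurs. On a cell of dimension $d$ it has $2-d$ simple objects, with independent dimension vectors. In particular, each edge is labeled by a brick.
\item[(ii)] Every brick $B$ labels some edge. The closed edges labeled $B$ form the set $D(B)$ on which $B$ is semistable. The cone over $D(B)$ is convex and lies in the plane $\theta(B)=0$.
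\item[(iii)] Near a vertex $\rho$, the labeled triangulation is the $g$-vector fan of $\Wcal_\rho$. The sets $D(B)$ for the two simple objects of $\Wcal_\rho$ cross at $\rho$. The quadrants on which these two objects have the same sign are not subdivided. The sets $D(B)$ for the other bricks of $\Wcal_\rho$ end at $\rho$.
\item[(iv)] Only the positive orthant lies on the positive side of all three of its edges, and only the negative orthant lies on the negative side of all three.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop_rank3}]
Direct each edge so that the positive side of its label is on its left. Call a corner of a triangle \emph{pure} if one of its two edges enters the corner and the other leaves it. By (iii), each vertex has exactly two pure corners, namely the two quadrants of equal sign, and they share no edge. By (iv), the two orthants have three pure corners each, and every other triangle has exactly one.

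Call an edge \emph{initial} if it borders no pure corner at its tail. By (iii), these are the first edges of the directed arcs $D(B)$. For simple $B$, the set $D(B)$ is a full circle. Conversely, if $D(B)$ is a full circle, then the dimension vector of $B$ is proportional to that of a simple submodule, and a brick with this property is simple. Hence initial edges correspond bijectively to nonsimple bricks.

Let $\rho$ be a vertex with $r+1$ incoming edges. These are consecutive around $\rho$ and enclose $r$ triangles. Each of those triangles has its pure corner at the tail of one of its two edges into $\rho$. Different triangles use different edges, because pure corners at a vertex share no edge. So exactly one incoming edge remains.

The two triangles adjoining this block of edges have pure corners at $\rho$. Such a triangle has a pure corner at the tail of its incoming edge if and only if it is an orthant, in which case it uses the remaining edge. Thus exactly one initial edge ends at $\rho$, unless $\rho$ is a signed coordinate vector, when there is none.

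We obtain a bijection $B\mapsto\rho(B)$ from nonsimple bricks to the noncoordinate vertices, with $B\in\Wcal_{\rho(B)}$. The category $\Wcal_\rho$ determines $\rho$ up to sign. If $\Wcal_\rho=\Wcal_{-\rho}$, then $\rho$ vanishes on all composition factors of its objects, so $\rho$ is a signed coordinate vector. Therefore the categories $\Wcal_{\rho(B)}$ are distinct, and they are all the wide subcategories of rank two that are not Serre subcategories.

The eight Serre subcategories form a Boolean lattice of rank three. The rest of $\wide\Lambda$ is partitioned into two-element chains, each joining the wide subcategory generated by a nonsimple brick $B$ to $\Wcal_{\rho(B)}$.
\end{proof}

\begin{question}
Is $\wide\Lambda$ strongly Sperner for every $\tau$-tilting finite algebra $\Lambda$?
\end{question}

We do not know the answer even for those representation-finite gentle algebras that do not come from networks.

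\end{document}
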